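\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\quot{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\baselineskip=15.2pt

\title[Character varieties and the polar decomposition]{Character varieties of
virtually solvable groups and the polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G20, 14L24, 14M35}

\keywords{Character variety, polar decomposition, Kempf--Ness set, virtually
solvable group, K\"ahler group}


\begin{abstract}
Let $K$ be a maximal compact subgroup of a complex reductive group $G$. Using Higgs
bundles, Biswas and Florentino showed that $\Hom(\Gamma,K)/K$ is a strong deformation
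retract of $\Hom(\Gamma,G)\quot G$ when $\Gamma$ is a virtually nilpotent K\"ahler
group. We give a short finite dimensional proof, valid for every finitely generated
virtually solvable group. The deformation represents each point by a homomorphism of
least norm, and shrinks the positive factor in the polar decomposition of its values.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group, let $G$ be a reductive affine algebraic
group over $\mathbb C$, and let $K$ be a maximal compact subgroup of $G$. The character
variety $\mathcal R_\Gamma(G):=\Hom(\Gamma,G)\quot G$, with its Euclidean topology,
contains the compact space $\mathcal R_\Gamma(K):=\Hom(\Gamma,K)/K$. The polar
decomposition deforms $G$ onto $K$, and one may ask whether $\mathcal R_\Gamma(G)$ can
likewise be deformed onto $\mathcal R_\Gamma(K)$.

Florentino and Lawton did this for free groups \cite{FL1} and for abelian groups
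\cite{FL2} (see also \cite{PS}), and Bergeron did it for nilpotent groups \cite{B}. It
cannot be done for closed hyperbolic surface groups; an account of the known cases is
in \cite{FL3}.

Biswas and Florentino obtained a strong deformation retraction when $\Gamma$ is
virtually nilpotent and is the fundamental group of a compact K\"ahler manifold
\cite[Theorems 4.1 and 4.2]{BF}. They pass to $G$--Higgs bundles by non-abelian Hodge
theory \cite{Si,BG}, show with the help of a finite covering that the underlying
principal bundles are pseudostable, and then scale the Higgs field to zero. This
requires harmonic metrics, solutions of the Yang--Mills--Higgs equation, a moduli space
of Higgs bundles, and the continuity of the correspondence in both directions.

Here we prove their theorem by a matrix computation. Besides the polar decomposition,
we use two classical facts of invariant theory, due to Kempf--Ness and Schwarz and to
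Richardson, which hold for every finitely generated group. The K\"ahler hypothesis
plays no role, and it costs nothing to let $\Gamma$ be virtually solvable and $G$ be
disconnected.

The idea is to apply the polar deformation of $G$ to each value of a homomorphism
$\rho:\Gamma\longrightarrow G$. In general this destroys the relations of $\Gamma$. We
show that the relations survive if $\Gamma$ is virtually solvable and $\rho$ has least
norm among its conjugates (see Proposition \ref{prop}). Such homomorphisms, taken modulo
$K$, make up the character variety, so the retraction follows at once (see Theorem
\ref{thm}). In the K\"ahler case it is the same retraction as in \cite{BF} (see Remark
\ref{rem:natural}).

The closest earlier argument is Bergeron's \cite{B}, and we take from it the plan of
combining homomorphisms of least norm with Richardson's theorem. For nilpotent $\Gamma$
he shows that these homomorphisms have normal matrices as values, and he scales their
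eigenvalues. He also points out that normality fails beyond nilpotent groups; in fact it
fails for some of the groups treated in \cite{BF} (see Remark \ref{rem:normal}).
Proposition \ref{prop} is our substitute for it. Applying the polar deformation to the
generators is the method of \cite{FL1} for free groups, where there are no relations to
preserve. That a solvable homomorphism of least norm lands in a finite extension of a
torus was used by Bergeron and Silberman for Baumslag--Solitar groups \cite{BS}.

\section{Reductive groups and minimal homomorphisms}

\subsection{The polar decomposition}

Let $H$ be a complex reductive group, possibly disconnected, and let $C\subset H$ be a
maximal compact subgroup with Lie algebra $\mathfrak c$. Every compact subgroup of $H$
is conjugate to a subgroup of $C$, and the map
\begin{equation}\label{polar}
i\mathfrak c\times C\,\longrightarrow\,H\,,\qquad (A,k)\,\longmapsto\,e^Ak
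\end{equation}
is a diffeomorphism \cite{Mo}, \cite[Chapter 5]{OV}.

Apply this to $K\subset G$, and put $\mathfrak p:=i\,\mathrm{Lie}(K)$. For
$0\le t\le 1$ define
\[
\varphi_t\,:\,G\,\longrightarrow\,G\,,\qquad \varphi_t(e^Ak)\,=\,e^{tA}k
\qquad (A\in\mathfrak p,\ k\in K)\,.
\]
The element $\varphi_t(g)$ depends continuously on $(t,g)$. Each $\varphi_t$ fixes $K$
pointwise and commutes with conjugation by $K$. Also $\varphi_1=\mathrm{Id}$ and
$\varphi_0(G)=K$.

\subsection{Minimal homomorphisms}

Realize $G$ as a Zariski closed subgroup of some $\mathrm{SL}(n,\mathbb C)$. Using a
$K$--invariant inner product on $\mathbb C^n$, we may assume that $K$ consists of unitary
matrices, so that $\mathfrak p$ consists of Hermitian matrices. Fix generators
$\gamma_1,\ldots,\gamma_r$ of $\Gamma$. Evaluation at them identifies $\Hom(\Gamma,G)$
with a closed algebraic subset of $\mathrm M(n,\mathbb C)^r$, on which $G$ acts by
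$g\cdot\rho=g\rho g^{-1}$. For $\rho=(g_1,\ldots,g_r)$ set
\[
\|\rho\|^2\,:=\,\sum_{j=1}^r\tr(g_jg_j^*)\,,\qquad
m(\rho)\,:=\,\sum_{j=1}^r(g_jg_j^*-g_j^*g_j)\,.
\]
If $Y\in\mathfrak p$ and $s\in\mathbb R$, then
$\|e^{sY}\cdot\rho\|^2=\sum_j\tr(e^{2sY}g_je^{-2sY}g_j^*)$, and hence
\begin{equation}\label{derivative}
\frac{d}{ds}\Big|_{s=0}\|e^{sY}\cdot\rho\|^2\,=\,2\tr(Y\,m(\rho))\,.
\end{equation}
The norm is $K$--invariant. So the homomorphisms at which it is critical along the
$G$--orbit form the $K$--stable set
\[
\mathcal M\,:=\,\{\rho\in\Hom(\Gamma,G)\ \mid\ \tr(Y\,m(\rho))=0\ \text{ for all }\
Y\in\mathfrak p\}\,.
\]
This is the Kempf--Ness set. Its elements are called \emph{minimal}, since they are the
ones of least norm in their orbits \cite{KN}. It contains $\Hom(\Gamma,K)$, on which $m$
vanishes.

Write $[\rho]$ for the image of $\rho$ in $\mathcal R_\Gamma(G)$. In the two results
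that we quote, $\Gamma$ is any finitely generated group. Both are recalled in
\cite[Section 3]{B}.

\begin{theorem}[{Kempf--Ness \cite{KN}, Schwarz \cite[Corollary 4.7]{Sc}}]\label{KN}
The $G$--orbit of every $\rho\in\mathcal M$ is closed, and $\rho\longmapsto[\rho]$
induces a homeomorphism $\mathcal M/K\longrightarrow\mathcal R_\Gamma(G)$.
\end{theorem}

\begin{theorem}[{Richardson \cite[Theorem 3.6]{Ri}}]\label{Ri}
If the $G$--orbit of $\rho\in\Hom(\Gamma,G)$ is closed, then the Zariski closure of
$\rho(\Gamma)$ is reductive.
\end{theorem}

\section{Polar deformation of minimal homomorphisms}

We first describe some subgroups of $G$ on which $\varphi_t$ is multiplicative. Let
$C\subset K$ be a closed subgroup whose Lie algebra $\mathfrak c$ is abelian. Define
\begin{equation}\label{La}
L\,:=\,\{k\in K\mid k\text{ commutes with }\mathfrak c\}\,,\qquad
\mathfrak a\,:=\,\{A\in\mathfrak p\mid A\text{ commutes with }L\}\,.
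\end{equation}
Thus $L$ is a compact group, and $\mathfrak a$ is a real vector space containing
$i\mathfrak c$.

\begin{lemma}\label{lem}
The space $\mathfrak a$ is commutative and is normalized by $C$. The set
$Q:=\exp(\mathfrak a)\,C$ is a subgroup of $G$, and $\varphi_t|_Q$ is a homomorphism for
every $t$.
\end{lemma}

\begin{proof}
The group $C$ normalizes $\mathfrak c$, hence $L$, hence $\mathfrak a$. Take
$A\in\mathfrak a$. As $\mathfrak c$ is abelian, we have $\exp(\mathfrak c)\subset L$, so
$A$ commutes with $\mathfrak c$. Therefore $e^{isA}\in L$ for all real $s$, and so $A$
commutes with $\mathfrak a$. Consequently
\begin{equation}\label{product}
(e^Ak)(e^Bk')\,=\,e^{A+kBk^{-1}}\,kk'\qquad (A,B\in\mathfrak a,\ \ k,k'\in C)\,.
\end{equation}
So $Q$ is a group, the semidirect product $\mathfrak a\rtimes C$. The exponent on the
right is linear in $(A,B)$, which shows that $\varphi_t|_Q$ is a homomorphism.
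\end{proof}

Recall that a group is \emph{virtually solvable} if it has a solvable subgroup of finite
index.

\begin{proposition}\label{prop}
Let $\Gamma$ be finitely generated and virtually solvable. Then $\varphi_t\circ\rho$ is a
homomorphism for every $\rho\in\mathcal M$ and every $t\in[0,1]$.
\end{proposition}

\begin{proof}
By Theorems \ref{KN} and \ref{Ri}, the Zariski closure of $\rho(\Gamma)$ is reductive.
Conjugate one of its maximal compact subgroups into $K$. This gives a homomorphism
$\rho'\in G\cdot\rho$ such that the Zariski closure $H$ of $\rho'(\Gamma)$ has a maximal
compact subgroup $C\subset K$.

The Zariski closure of a solvable finite index subgroup of $\rho'(\Gamma)$ is solvable
and has finite index in $H$. So the identity component of $H$ is solvable as well as
reductive, which makes it a torus. In particular $\mathfrak c=\mathrm{Lie}(C)$ is abelian.
Let $L$, $\mathfrak a$ and $Q$ be as in \eqref{La} and Lemma \ref{lem}. By \eqref{polar},
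\[
\rho'(\Gamma)\,\subset\,H\,=\,\exp(i\mathfrak c)\,C\,\subset\,Q\,.
\]

Write $\rho'(\gamma_j)=e^{A_j}k_j$ with $A_j\in\mathfrak a$ and $k_j\in C$. For
$B\in\mathfrak a$, formula \eqref{product} gives
\[
(e^B\cdot\rho')(\gamma_j)\,=\,e^{A_j+B-k_jBk_j^{-1}}\,k_j\,,\qquad 1\le j\le r\,.
\]
As $B$ varies, the tuple of exponents runs over an affine subspace of $\mathfrak p^r$.
Since \eqref{polar} is a homeomorphism, the orbit $\exp(\mathfrak a)\cdot\rho'$ is closed
in $G^r$, and hence in $\mathrm M(n,\mathbb C)^r$. So this orbit has an element $\sigma$
of least norm. Then $\sigma(\Gamma)\subset Q$, and by \eqref{derivative},
\begin{equation}\label{critical}
\tr(A\,m(\sigma))\,=\,0\qquad\text{for all }A\in\mathfrak a\,.
\end{equation}

We claim that $\sigma\in\mathcal M$. For $q=e^Ak\in Q$, both $qq^*=e^{2A}$ and
$q^*q=e^{2k^{-1}Ak}$ lie in $\exp(\mathfrak a)$, so they commute with $L$. Hence
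$m(\sigma)$ commutes with $L$. Given $Y\in\mathfrak p$, its average
$\overline Y:=\int_L\ell\,Y\ell^{-1}\,d\ell$ for the Haar probability measure of $L$
belongs to $\mathfrak a$. Therefore, by \eqref{critical},
\[
\tr(Y\,m(\sigma))\,=\,\int_L\tr(\ell\,Y\ell^{-1}\,m(\sigma))\,d\ell
\,=\,\tr(\overline Y\,m(\sigma))\,=\,0\,,
\]
which proves the claim.

Now $\rho$ and $\sigma$ lie in $\mathcal M$, and $[\rho]=[\sigma]$. By Theorem \ref{KN} we
have $\rho=k\cdot\sigma$ for some $k\in K$. So
$\varphi_t\circ\rho=k(\varphi_t\circ\sigma)k^{-1}$, and this is a homomorphism by Lemma
\ref{lem}.
\end{proof}

The averaging above is modelled on the principle of symmetric criticality \cite{Pa},
although here $L$ is only known to fix $m(\sigma)$, and need not fix $\sigma$.

\begin{remark}\label{rem:normal}
The values of $\rho\in\mathcal M$ need not be normal matrices, even for a virtually
abelian K\"ahler group. Take $\Gamma=\mathbb Z^2\rtimes\{\pm1\}$. It is the fundamental
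group of $(E\times S)/\iota$, where $\iota$ acts as $-1$ on an elliptic curve $E$ and as a
free holomorphic involution on a K3 surface $S$. This group is generated by elements of
order two, so any representation of it by normal matrices is unitary. But a non-unitary
character of $\mathbb Z^2$ induces an irreducible representation in
$\mathrm{GL}(2,\mathbb C)$ which is not conjugate to a unitary one.
\end{remark}

\section{Retraction of the character variety}

The fundamental group of a compact manifold is finitely generated, and nilpotent groups
are solvable. So the following contains Theorems 4.1 and 4.2 of \cite{BF}.

\begin{theorem}\label{thm}
Let $\Gamma$ be a finitely generated virtually solvable group, let $G$ be a complex
reductive affine algebraic group, and let $K\subset G$ be a maximal compact subgroup. Then
$\Hom(\Gamma,K)/K$ is a strong deformation retract of $\Hom(\Gamma,G)\quot G$.
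\end{theorem}

\begin{proof}
By Proposition \ref{prop} we have a map
\begin{equation}\label{homotopy}
[0,1]\times\mathcal M\,\longrightarrow\,\Hom(\Gamma,G)\,,\qquad
(t,\rho)\,\longmapsto\,\varphi_t\circ\rho\,.
\end{equation}
It is continuous and $K$--equivariant, because it sends $(t,g_1,\ldots,g_r)$ to
$(\varphi_t(g_1),\ldots,\varphi_t(g_r))$. By Theorem \ref{KN}, the quotient of
$[0,1]\times\mathcal M$ by $K$ is $[0,1]\times\mathcal R_\Gamma(G)$. So \eqref{homotopy}
descends to a continuous map
\[
\Phi\,:\,[0,1]\times\mathcal R_\Gamma(G)\,\longrightarrow\,\mathcal R_\Gamma(G)\,,\qquad
\Phi(t,[\rho])\,=\,[\varphi_t\circ\rho]\quad\text{for }\rho\in\mathcal M\,.
\]
Since $\varphi_1=\mathrm{Id}$, the map $\Phi(1,\cdot)$ is the identity. Since
$\varphi_0(G)=K$, the map $\Phi(0,\cdot)$ takes values in $\mathcal R_\Gamma(K)$. Finally,
$\Hom(\Gamma,K)\subset\mathcal M$ and $\varphi_t|_K=\mathrm{Id}$, so every
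$\Phi(t,\cdot)$ fixes each point of $\mathcal R_\Gamma(K)$.
\end{proof}

\begin{remark}\label{rem:natural}
The map $\Phi$ is canonical. In the proof of Proposition \ref{prop} we have
$\sigma=e^B\cdot\rho'$ with $B\in\mathfrak a$, so
$\varphi_t\circ\sigma=e^{tB}\cdot(\varphi_t\circ\rho')$ by Lemma \ref{lem}. Hence
$\Phi(t,[\rho'])=[\varphi_t\circ\rho']$. In other words, $\Phi$ can be computed on a closed
orbit from the polar decomposition of the Zariski closure of the image, relative to any of
its maximal compact subgroups. This description does not involve $K$, the embedding of
$G$, or the generators of $\Gamma$.

If $\Gamma=\pi_1(X,x_0)$ with $X$ compact K\"ahler, then $\Phi$ is the deformation of
\cite{BF}. Indeed, write $\rho'(\gamma)=e^{b(\gamma)}u(\gamma)$. By \eqref{product},
$u:\Gamma\longrightarrow C$ is a homomorphism and $b$ is a cocycle with values in the
orthogonal $\Gamma$--module $\mathfrak a$. Classical Hodge theory gives a harmonic function
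$f$ from the universal cover of $X$ to $\mathfrak a$, with $\partial f$ holomorphic, such
that $f(\gamma x)=b(\gamma)+u(\gamma)f(x)u(\gamma)^{-1}$. The gauge transformation $e^{tf}$
identifies the flat bundle of $\varphi_t\circ\rho'$ with $(E_u,\nabla_u+t\,df)$, where
$(E_u,\nabla_u)$ is the unitary flat $G$--bundle of $u$. Its Higgs bundle is therefore
$(E_u,t\,\partial f)$, so $\Phi(t,\cdot)$ multiplies the Higgs field by $t$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm} needs only that each image $\rho(\Gamma)$ be virtually
solvable. By the Tits alternative \cite{Ti}, this holds for every finitely generated
$\Gamma$ with no non-abelian free subgroup. Moreover, there is a strong deformation
retraction of $\Hom(\Gamma,G)$ onto $\mathcal M$ \cite{Ne}, \cite[Theorem 5.1]{Sc}.
Following it by \eqref{homotopy}, as in \cite{B}, we see that $\Hom(\Gamma,K)$ is a strong
deformation retract of $\Hom(\Gamma,G)$ for all these groups.
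\end{remark}

\end{document}
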